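\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[breaklinks]{hyperref}

\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cp}{\mathsf{p}}
\newcommand{\cf}{\mathsf{f}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{\bf The special Racah algebra and the centralizer $Z_n(\slt)$:\\ a short proof of the isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
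\maketitle

\hrule
\begin{abstract}
Cramp\'e, Gaboriaud, Poulain d'Andecy and Vinet proved that the centralizer of the
diagonal copy of $U(\slt)$ in $U(\slt)^{\otimes n}$ is the special Racah algebra $sR(n)$.
A short proof is given, in which every calculation is displayed. The completeness of the
relations comes from three identities for derivations of a commutative polynomial ring.
The relations of degree six are established by a symmetry argument and the evaluation of
one numerical $3\times3$ determinant. The invariant theory that is needed is proved as well.
\\[.5em]
\noindent{\bf Keywords:} Racah algebra, diagonal centralizer, associated graded algebra,
vector invariants.
\end{abstract}
\hrule

\section{Introduction}

The subject of this paper is the main result of \cite{CGPV}, restated below as
Theorem~\ref{thm:main}:
\begin{center}
\emph{For every $n$, the special Racah algebra $sR(n)$ is isomorphic to the centralizer $Z_n(\slt)$.}
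\end{center}
Two things must be shown: that the relations of $sR(n)$ hold in $Z_n(\slt)$, and that they
are complete. In \cite{CGPV}, the first rests on direct calculations, of degree up to six
in up to five tensor factors, which are not displayed. The second rests on a list of
further relations, each obtained by reordering a well-chosen noncommutative word in two
ways, and on the two fundamental theorems of invariant theory.

We keep from \cite{CGPV} the plan of comparing associated graded algebras, and remove both
sets of calculations. For completeness, no further noncommutative relation is needed. In
the graded algebra, the commutator with a quadratic generator becomes a derivation which
acts as a cross product. The commutativity of two such derivations gives the classical
relations of degree five, and differentiating these once gives the missing relations of
degree six. For the validity of the relations, the commutators are elementary vector
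algebra. Symmetry determines the rank one relation of degree six up to two constants, which
are read off on highest weight vectors, and the coproduct gives the remaining relation.

The only results used without proof are the Poincar\'e--Birkhoff--Witt (PBW) theorem and
the textbook representation theory of $\slt$ and $GL_n$.

\subsection{On earlier work}

The Racah algebra goes back to Granovskii and Zhedanov \cite{GZ}, and its higher rank
version $R(n)$ to De Bie, Genest, van de Vijver and Vinet \cite{DGVV}. The case $n=3$ of the
theorem is discussed in the appendix of \cite{avatars}. Commutative versions of the
relations of degree six were observed in a realization by Latini, Marquette and Zhang
\cite{LMZ}.

Some of our ingredients have close antecedents. That the Jacobi identity forces the
relations of degree five is due to \cite{CGPV}. Post and Bertrand \cite{PB} studied this
point in detail, and a noncommutative form of our identity \eqref{eq:jac2} occurs among
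their verifications in $R(4)$. The coproduct formula \eqref{eq:cop} is found in the work of
Cramp\'e, Frappat and Ragoucy \cite{CFR}, and coproducts are used to produce relations in
the $q$-deformed setting in \cite{CFPR}. Theorem~\ref{thm:weyl} is Weyl's \cite{Weyl}. Its
proof below is the classical reduction to three vectors, phrased with highest weight vectors
in the manner of \cite{Howe}. The contribution of this paper lies in the short arguments
for Propositions~\ref{prop:graded} and~\ref{prop:wx}.

\subsection{Outline}

Section~\ref{sec:def} recalls the algebra $sR(n)$, and Section~\ref{sec:graded} finds
relations in its graded algebra. Section~\ref{sec:iso} introduces the centralizer, treats
the invariant theory and proves the isomorphism. A few comments conclude the paper.

\section{The special Racah algebra $sR(n)$}\label{sec:def}

Algebras are unital and over $\CC$, and $\{A,B\}=AB+BA$. We rescale the generators
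$P_{ij}$, $F_{ijk}$ of \cite{CGPV} by
\[
 P_{ij}=-2p_{ij},\qquad F_{ijk}=-2f_{ijk}.
\]

\begin{defi}
The Racah algebra $R(n)$ is generated by symmetric symbols $p_{ij}$ and totally
antisymmetric symbols $f_{ijk}$, with indices in $\{1,\dots,n\}$. The relations are, for
distinct $i,j,k,\ell,m$,
\begin{subequations}\label{eq:R}
\begin{align}
 p_{ii}\ \text{is central},\qquad [p_{ij},p_{k\ell}]&=0,\label{eq:Ra}\\
 [p_{ij},p_{jk}]&=-f_{ijk},\label{eq:Rb}\\
 [p_{jk},f_{ijk}]&=p_{ik}(p_{jk}+p_{jj})-(p_{jk}+p_{kk})p_{ij},\label{eq:Rc}\\
 [p_{k\ell},f_{ijk}]&=p_{ik}p_{j\ell}-p_{i\ell}p_{jk},\label{eq:Rd}\\
 [f_{ijk},f_{jk\ell}]&=-(f_{ij\ell}+f_{ik\ell})p_{jk},\label{eq:Re}\\
 [f_{ijk},f_{k\ell m}]&=f_{i\ell m}p_{jk}-f_{j\ell m}p_{ik}.\label{eq:Rf}
\end{align}
\end{subequations}
\end{defi}

Write $p_{ijk}^{abc}$ for the matrix of the $p$'s with rows $i,j,k$ and columns $a,b,c$.
Determinants with noncommuting entries are symmetrized:
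\[
 \det A=\frac16\sum_{\rho,\sigma\in S_3}\sgn(\rho\sigma)\,
 A_{\rho(1)\sigma(1)}A_{\rho(2)\sigma(2)}A_{\rho(3)\sigma(3)}.
\]
This expression is multilinear and alternating in the rows and in the columns. It is
unchanged by transposing $A$ or by reversing all products. For distinct indices, put
\begin{align*}
 \Sigma_{ijk}&=\{p_{ij},p_{ik}\}+\{p_{ij},p_{jk}\}+\{p_{ik},p_{jk}\},\qquad
 \Sigma'_{ijk}=p_{ij}p_{kk}+p_{ik}p_{jj}+p_{jk}p_{ii},\\
 w_{ijk}&=f_{ijk}^2-\det p_{ijk}^{ijk}-\tfrac13(\Sigma_{ijk}+\Sigma'_{ijk}),\\
 x_{ijk\ell}&=f_{ijk}f_{jk\ell}-\det p_{ijk}^{jk\ell}
  +\tfrac12(f_{ij\ell}+f_{ik\ell})p_{jk}
  -\tfrac13(p_{ij}p_{k\ell}+p_{ik}p_{j\ell}+p_{i\ell}p_{jk}).
\end{align*}
The elements called $w$ and $x$ in \cite{CGPV} are four times these.

\begin{defi}
The special Racah algebra $sR(n)$ is the quotient of $R(n)$ by the relations
\begin{equation}\label{eq:special}
 w_{ijk}=0\quad(i<j<k),\qquad x_{ijk\ell}=0\quad(i<j<k<\ell).
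\end{equation}
\end{defi}

\section{The graded algebra of $sR(n)$}\label{sec:graded}

Filter $sR(n)$ by $\deg p_{ij}=2$ and $\deg f_{ijk}=3$. By \eqref{eq:Rb}, each $f_{ijk}$ is
a commutator of two $p$'s, so it commutes with $p_{\ell m}$ when they share no index.
Together with \eqref{eq:Ra}--\eqref{eq:Rd}, this shows that $[p_{\ell m},\cdot\,]$ raises
the degree by at most one. By the Jacobi identity, $[f_{ijk},\cdot\,]$ then raises it by at
most two. Hence the graded algebra is commutative:
\[
 \gr sR(n)=\cP/I,
\]
where $\cP$ is the polynomial ring in symmetric variables $\cp_{ij}$ and antisymmetric
variables $\cf_{ijk}$, and $I$ is an ideal. For arbitrary indices, define in $\cP$
\begin{align*}
 L_a(ijk\ell)&=\cp_{ai}\cf_{jk\ell}-\cp_{aj}\cf_{ik\ell}+\cp_{ak}\cf_{ij\ell}-\cp_{a\ell}\cf_{ijk},\\
 G(ijk|abc)&=\cf_{ijk}\cf_{abc}-\det\cp_{ijk}^{abc}.
\end{align*}
The first is alternating in $i,j,k,\ell$. The second is alternating in each triple, and is
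unchanged when the triples are exchanged.

\begin{prop}\label{prop:graded}
All the polynomials $L_a(ijk\ell)$ and $G(ijk|abc)$ belong to $I$.
\end{prop}

\begin{proof}
For $\ell\ne m$, let $\partial_{\ell m}$ be the derivation of $\cP$ which kills
$\cp_{\ell\ell}$ and all variables without the index $\ell$, and satisfies
\[
 \partial_{\ell m}\cp_{a\ell}=\cf_{a\ell m},\qquad
 \partial_{\ell m}\cf_{ab\ell}=\cp_{a\ell}\cp_{bm}-\cp_{am}\cp_{b\ell}\qquad(a,b\neq\ell).
\]
(If $\cp$ and $\cf$ are thought of as scalar and triple products of vectors, it replaces
$v_\ell$ by $v_\ell\times v_m$.) Put $D_{\ell m}=\partial_{\ell m}+\partial_{m\ell}$.
Relations \eqref{eq:Ra}--\eqref{eq:Rd} say that $D_{\ell m}$ agrees on the generators with
the derivation of $\cP/I$ induced by $[p_{\ell m},\cdot\,]$. Therefore $D_{\ell m}$ preserves
$I$, and $D_{ij}$ commutes with $D_{k\ell}$ modulo $I$ when $i,j,k,\ell$ are distinct.

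\smallskip\noindent\emph{The polynomials $L$.}
Let $1,2,3,4$ stand for any four distinct indices, and write $L_a=L_a(1234)$. For a fifth
index $a$,
\begin{align}
 [D_{12},D_{34}]\cf_{13a}
 &=D_{12}(\cp_{a3}\cp_{14}-\cp_{a4}\cp_{13})-D_{34}(\cp_{a2}\cp_{13}-\cp_{a1}\cp_{23})\notag\\
 &=\cp_{a3}\cf_{124}-\cp_{a4}\cf_{123}-\cp_{a2}\cf_{134}+\cp_{a1}\cf_{234}=L_a.\label{eq:jac1}
\end{align}
In the same way,
\begin{align}
 [D_{12},D_{34}]\cf_{132}
 &=D_{12}(\cp_{23}\cp_{14}-\cp_{24}\cp_{13})
   -D_{34}\bigl((\cp_{12}+\cp_{22})\cp_{13}-(\cp_{11}+\cp_{12})\cp_{23}\bigr)\notag\\
 &=(\cp_{13}+\cp_{23})\cf_{124}-(\cp_{14}+\cp_{24})\cf_{123}
   -(\cp_{12}+\cp_{22})\cf_{134}+(\cp_{11}+\cp_{12})\cf_{234}\notag\\
 &=L_1+L_2.\label{eq:jac2}
\end{align}
So $I$ contains $L_a$ and $L_1+L_2$. Renaming the indices, it also contains $L_1+L_3$ and
$L_2+L_3$, hence $L_1$. This covers all cases.

\smallskip\noindent\emph{The polynomials $G$.}
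Expanding the determinant along its first column gives
\begin{equation}\label{eq:dL}
 \partial_{\ell m}L_a(ijk\ell)=-G(ijk|a\ell m)\qquad(a,i,j,k,m\ne\ell).
\end{equation}
We may assume that each triple in $G$ has distinct entries, and we count the indices common
to the two triples.

If there is at most one, the polynomial is $\pm G(ijk|a\ell m)$ with
$\ell,m\notin\{i,j,k\}$. Then $L_a(ijk\ell)$ does not involve $m$, so the left side of
\eqref{eq:dL} equals $D_{\ell m}L_a(ijk\ell)$, which is in $I$.

If there are three, the polynomial is, up to sign, the leading term of some $w_{ijk}$ with
$i<j<k$, so it is in $I$.

If there are two, it is $\pm X_{ijk\ell}$, where $X_{ijk\ell}=G(ijk|jk\ell)$. For
$i<j<k<\ell$ this is the leading term of $x_{ijk\ell}$, so it suffices to show that $X$ is
symmetric modulo $I$. It is unchanged by $j\leftrightarrow k$ and by
$i\leftrightarrow\ell$. Applying \eqref{eq:dL} twice,
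\[
 X_{ijk\ell}-X_{ij\ell k}=\partial_{\ell k}L_j(ijk\ell)-\partial_{k\ell}L_j(ij\ell k)
 =D_{k\ell}L_j(ijk\ell)\in I.
\]
These three transpositions generate $S_4$.
\end{proof}

\section{Identification of $sR(n)$ with the centralizer $Z_n(\slt)$}\label{sec:iso}

\subsection{The centralizer and the polarized traces}

The Lie algebra $\slt$ is spanned by $e_{11}=-e_{22}$, $e_{12}$, $e_{21}$, with the
commutation relations of matrix units. Let $U=U(\slt)^{\otimes n}$, and let $g^{(a)}$ be
the copy of $g\in\slt$ in the factor $a$. The centralizer $Z_n(\slt)$ consists of the
elements of $U$ that commute with $\sum_a g^{(a)}$ for all $g\in\slt$. The polarized traces
are
\[
 T^{(a_1,\dots,a_d)}=\Tr(M_{a_1}\cdots M_{a_d}),\qquad (M_a)_{rs}=e^{(a)}_{sr}.
\]
Define a basis $J^1,J^2,J^3$ of $\slt$ by $e_{11}=\ii J^3$, $e_{12}=\ii J^1-J^2$,
$e_{21}=\ii J^1+J^2$. Then
$[J^\alpha,J^\beta]=\sum_\gamma\epsilon_{\alpha\beta\gamma}J^\gamma$. Let $J_a$ be the vector
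formed by the copies of $J^1,J^2,J^3$ in the factor $a$. In terms of Pauli matrices,
$M_a=\ii\sum_\alpha J_a^\alpha\sigma_\alpha$, whence
\[
 T^{(a,b)}=-2\,J_a\cdot J_b,\qquad T^{(i,j,k)}=2\,J_i\cdot(J_j\times J_k).
\]
These elements are invariant under rotations, so they lie in $Z_n(\slt)$. The assignment
$P_{ab}\mapsto T^{(a,b)}$, $F_{ijk}\mapsto-T^{(i,j,k)}$ of \cite{CGPV} thus reads
\begin{equation}\label{eq:phi}
 p_{ab}\mapsto J_a\cdot J_b,\qquad
 f_{ijk}\mapsto J_i\cdot(J_j\times J_k)\quad(i,j,k\text{ distinct}).
\end{equation}
By the PBW theorem, $\gr U$ is the ring of polynomials in $n$ vectors
$v_1,\dots,v_n\in\CC^3$, where $v_a$ is the symbol of $J_a$. The diagonal $\slt$ acts by
infinitesimal rotations. So $\gr Z_n(\slt)$ is a subalgebra of
\[
 \cO=\CC[v_1,\dots,v_n]^{SO(3)}.
\]

\subsection{Invariants of vectors in three dimensions}

Let $\cB$ be the quotient of $\cP$ by all the $L$'s and $G$'s. By Cramer's rule and the
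product formula for determinants, there is a homomorphism
\[
 \pi:\cB\to\cO,\qquad \cp_{ab}\mapsto v_a\cdot v_b,\qquad \cf_{ijk}\mapsto\det(v_i,v_j,v_k).
\]
We now prove Weyl's theorem that $\pi$ is bijective. A reader who knows it may go directly
to Section~\ref{sec:rel}.

\begin{lem}\label{lem:four}
Take a monomial of $\cP$ with at most one factor $\cf$, and mark four of its index
positions. Its antisymmetrization over the marked positions is zero in $\cB$.
\end{lem}

\begin{proof}
Call the marked indices $i,j,k,\ell$. The result is zero if two of them are in the same
$\cp$. Otherwise, we count the marked indices in the factor $\cf$, and use the freedom to
antisymmetrize first over $i,j,k$.

If there are three, the monomial contains $\cf_{ijk}\cp_{\ell a}$, whose antisymmetrization
is a multiple of $L_a(ijk\ell)$.

If there are two, it contains $\cf_{ija}\cp_{kb}\cp_{\ell c}$. Since $L_b(ijka)=0$,
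antisymmetrizing over $i,j,k$ turns $\cf_{ija}\cp_{kb}$ into a multiple of
$\cf_{ijk}\cp_{ab}$, and the first case applies.

If there is one or none, it contains $\cp_{ia}\cp_{jb}\cp_{kc}$, which antisymmetrizing over
$i,j,k$ turns into a multiple of $\cf_{ijk}\cf_{abc}$. If $\ell$ is in a factor $\cp$, the
first case applies. If it is in $\cf_{\ell qr}$, use
$\cf_{ijk}\cf_{\ell qr}=\det\cp_{ijk}^{\ell qr}$, where each term has two marked indices in
the same $\cp$.
\end{proof}

\begin{thm}[Weyl]\label{thm:weyl}
The map $\pi$ is an isomorphism.
\end{thm}

\begin{proof}
We may assume $n\geq3$, since the statement for $n-1$ is the part of degree zero in the
last index of the statement for $n$. The polynomials $L$ and $G$ are multilinear in their
indices. So $GL_n$ acts on $\cB$ and $\cO$ by linear substitution of the indices, and $\pi$
is equivariant. Each homogeneous component is a finite-dimensional polynomial
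representation, hence completely reducible. It is therefore enough to consider highest
weight vectors.

\smallskip\noindent\emph{Surjectivity.}
A highest weight vector $u\in\cO$ has degree $\lambda_a$ in $v_a$, with
$\lambda_1\geq\lambda_2\geq\cdots$, and is unchanged when a multiple of $v_a$ is added to
$v_b$ for $a<b$. As $v_1,v_2,v_3$ generically span $\CC^3$, it depends on these three
vectors only. If they form a positively oriented real basis, Gram--Schmidt
orthogonalization and a rotation bring them to
$t_1\varepsilon_1,t_2\varepsilon_2,t_3\varepsilon_3$, where $(\varepsilon_\alpha)$ is the
standard basis and $t_\alpha>0$. Thus $u=c\,t_1^{\lambda_1}t_2^{\lambda_2}t_3^{\lambda_3}$
on this Zariski dense set, with $c=u(\varepsilon_1,\varepsilon_2,\varepsilon_3)\ne0$. The
half-turns about the coordinate axes show that $\lambda_1,\lambda_2,\lambda_3$ have the same
parity. Hence
\[
 u=c\,\pi\Bigl(\cp_{11}^{(\lambda_1-\lambda_2)/2}\,
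 (\cp_{11}\cp_{22}-\cp_{12}^2)^{(\lambda_2-\lambda_3)/2}\,\cf_{123}^{\lambda_3}\Bigr).
\]

\noindent\emph{Injectivity.}
By the relations $G=0$, the component $\cB_d$ of degree $d$ is spanned by monomials with at
most one $\cf$. Filling the $d$ index positions of $\cp\cdots\cp$ or $\cf\cp\cdots\cp$ thus
defines an equivariant surjection $(\CC^n)^{\otimes d}\to\cB_d$. Suppose that $\ker\pi$
contains a highest weight vector $u\neq0$ of degree $d$ and weight $\lambda$, and lift it to
a highest weight vector of $(\CC^n)^{\otimes d}$.

Let $\eta_1,\dots,\eta_n$ be the standard basis of $\CC^n$. By Schur--Weyl duality
\cite[Chapter 9]{GW}, the highest weight vectors of weight $\lambda$ in
$(\CC^n)^{\otimes d}$ are spanned by the $S_d$-orbit of
$\bigotimes_h(\eta_1\wedge\dots\wedge\eta_h)$, where $h$ runs over the column heights of
$\lambda$. If $\lambda$ had four or more rows, each tensor in this orbit would be
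antisymmetric in four positions, and Lemma~\ref{lem:four} would give $u=0$. So $u$ involves
only the indices $1,2,3$. It equals $g$ or $\cf_{123}\,g$, for a polynomial $g$ in the six
$\cp_{ab}$ with $a\le b\le3$. Since $\pi(u)=0$, the polynomial $g$ vanishes on all Gram
matrices, in particular on all real positive definite ones. So $g=0$, a contradiction.
\end{proof}

\subsection{The relations of the centralizer}\label{sec:rel}

In the next two propositions, $p_{ab}$ and $f_{ijk}$ denote their images under
\eqref{eq:phi}.

\begin{prop}\label{prop:comm}
Relations \eqref{eq:R} hold in $U$.
\end{prop}

\begin{proof}
Scalar and cross products are taken with the factors in the order written. If the
components of $A$ commute with those of $B$, then for any $C$,
\[
 (A\times B)\times C=B(A\cdot C)-A(B\cdot C),\qquad
 A\times(B\times C)=B(A\cdot C)-(A\cdot B)C.
\]
The relations of $\slt$ give $J_k\times J_k=J_k$, and $[A\cdot J_k,J_k]=J_k\times A$
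whenever $A$ does not involve the factor $k$. Relation \eqref{eq:Ra} is clear, and
\eqref{eq:Rb}, \eqref{eq:Rd}, \eqref{eq:Rf} follow from
\begin{gather*}
 [p_{ij},p_{jk}]=(J_j\times J_i)\cdot J_k,\qquad
 [p_{k\ell},f_{ijk}]=(J_i\times J_j)\cdot(J_k\times J_\ell),\\
 [f_{ijk},f_{k\ell m}]=\bigl(J_k\times(J_i\times J_j)\bigr)\cdot(J_\ell\times J_m).
\end{gather*}
Next put $K=J_j\times J_k$. Relation \eqref{eq:Rc} is the scalar product of $J_i$ with
\[
 [p_{jk},K]=(J_j\times J_k)\times J_k+J_j\times(J_k\times J_j)
 =J_kp_{jk}-J_jp_{kk}+J_kp_{jj}-p_{jk}J_j.
\]
Finally $J_j\cdot K=(J_j\times J_j)\cdot J_k=p_{jk}$, and likewise $J_k\cdot K=-p_{jk}$. So
$K\times K=(J_j+J_k)p_{jk}$, and \eqref{eq:Re} follows from
$[f_{ijk},f_{jk\ell}]=(J_i\times J_\ell)\cdot(K\times K)$.
\end{proof}

\begin{prop}\label{prop:wx}
Relations \eqref{eq:special} hold in $U$.
\end{prop}

\begin{proof}
Consider first $w=w_{123}$ in $U(\slt)^{\otimes3}$. Symmetrization in each tensor factor is
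an $\slt$-equivariant linear bijection $\CC[v_1,v_2,v_3]\to U(\slt)^{\otimes3}$. Let $u$ be
the invariant polynomial that corresponds to $w$. We restrict its possible multidegrees.
\begin{itemize}
\item Every monomial of $w$ contains one or two generators from each factor, and
$J^\alpha J^\beta=\frac12\{J^\alpha,J^\beta\}+\frac12[J^\alpha,J^\beta]$. So every term of
$u$ has degree $1$ or $2$ in each vector.
\item The antiautomorphism $J_a\mapsto-J_a$ ($a=1,2,3$) fixes each $p_{ab}$ and negates
$f_{123}$, so it fixes $w$. Hence every term of $u$ has even total degree.
\item The part of $u$ of degree $(2,2,2)$ is the image of $G(123|123)$, which is zero.
\end{itemize}
Only the multidegree $(2,1,1)$ and its permutations remain. By Theorem~\ref{thm:weyl}, the
invariants of degree $(2,1,1)$ are spanned by $(v_1\cdot v_2)(v_1\cdot v_3)$ and
$(v_1\cdot v_1)(v_2\cdot v_3)$. Their symmetrizations are $\frac12\{p_{12},p_{13}\}$ and
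$p_{11}p_{23}$. Since $w$ is symmetric in $1,2,3$, there are constants $c,c'$ such that
\[
 w=c\,\Sigma_{123}+c'\,\Sigma'_{123}.
\]

Apply this to a tensor product of highest weight vectors of spins $s_1,s_2,s_3>0$. This
vector is killed by each $e_{12}^{(a)}$, and $e_{11}^{(a)}$ acts on it as $s_a$. So
$p_{ab}=-\frac12T^{(a,b)}$ acts as $-(s_as_b+\delta_{ab}s_a)$, and the commutator $f_{123}$
acts as $0$. With $s=s_1+s_2+s_3$ and $t=s_1s_2s_3$, the eigenvalues are
\[
 \det p_{123}^{123}=-t(1+s),\qquad \Sigma_{123}=2ts,\qquad \Sigma'_{123}=t(3+s).
\]
By its definition, $w$ acts as $t(1+s)-\frac13t(3+3s)=0$. Thus $2cs+c'(3+s)=0$ for
infinitely many $s$, and $c=c'=0$. This proves that $w_{ijk}=0$ for all distinct $i,j,k$.

Now apply to $w_{123}=0$ the homomorphism $U(\slt)^{\otimes3}\to U$ given by
$(J_1,J_2,J_3)\mapsto(J_i+J_\ell,J_j,J_k)$. Expanding by multilinearity,
\begin{align}
 0&=w_{ijk}+w_{\ell jk}+\{f_{ijk},f_{jk\ell}\}-2\det p_{ijk}^{jk\ell}
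   -\tfrac23(p_{ij}p_{k\ell}+p_{ik}p_{j\ell}+p_{i\ell}p_{jk})\notag\\
  &=w_{ijk}+w_{\ell jk}+2x_{ijk\ell},\label{eq:cop}
\end{align}
where the second line uses \eqref{eq:Re}. Hence $x_{ijk\ell}=0$.
\end{proof}

\begin{thm}\label{thm:main}
For every $n\geq1$, the assignment $P_{ab}\mapsto T^{(a,b)}$,
$F_{ijk}\mapsto-T^{(i,j,k)}$ defines an isomorphism of algebras
\[
 sR(n)\cong Z_n(\slt).
\]
\end{thm}

\begin{proof}
By Propositions~\ref{prop:comm} and~\ref{prop:wx}, it defines a homomorphism $\phi$ of
filtered algebras. With Proposition~\ref{prop:graded} we obtain maps
\[
 \cB\twoheadrightarrow\gr sR(n)\xrightarrow{\ \gr\phi\ }\gr Z_n(\slt)\hookrightarrow\cO.
\]
Their composite is $\pi$, which is bijective by Theorem~\ref{thm:weyl}. As the first map is
surjective and the last is injective, all three are bijective. By induction on the degree,
$\phi$ is bijective.
\end{proof}

\begin{rmk}
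Section~\ref{sec:graded} makes no use of \eqref{eq:Re} or \eqref{eq:Rf}. The theorem
therefore remains true if these are omitted, or replaced by any relations valid in $U$. This
covers the second presentation of $sR(n)$ in \cite{CGPV}, where the right side of
\eqref{eq:Re} is $f_{jk\ell}p_{ij}-f_{ijk}p_{j\ell}-f_{ik\ell}(p_{jk}+p_{jj})$. Indeed, in $U$
the two right sides differ by
\[
 (f_{jk\ell}J_i-f_{ik\ell}J_j+f_{ij\ell}J_k-f_{ijk}J_\ell)\cdot J_j,
\]
and the vector in parentheses vanishes by Cramer's rule.
\end{rmk}

\section{Conclusion}

The presentation of $Z_n(\slt)$ has been obtained without deriving any of the auxiliary
noncommutative relations of \cite{CGPV}. The proof also shows why relations with five or six
indices need not be added to those of $R(n)$: by \eqref{eq:jac1} and \eqref{eq:dL}, their
leading terms are already forced by $[p_{12},p_{34}]=0$.

It is shown in \cite{CGPV} that $w_{ijk}$ and $x_{ijk\ell}$ are central in $R(n)$. The
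isomorphism does not depend on this fact, and we have not reproved it. For
$U_q(\slt)$, the question whether the analogous central elements give a complete set of
relations is raised in \cite{CFPR}. It would be interesting to know whether the argument of
Section~\ref{sec:graded} has a counterpart there.

\end{document}
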